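\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Dirichlet polygons and systoles of Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katz and Sabourau proved that hyperelliptic Klein surfaces satisfy
$\sys^2\leq 1.333\,\area$.  We give a short proof, which yields the
constant $4/\pi$ and applies to every aspherical surface.  The radii
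of a Dirichlet polygon for the conformal metric of constant curvature
pair up into noncontractible loops, and it suffices to average the
lengths of these loops.  The constant $4/\pi$ also follows from a
recent theorem of Chodosh and Vikman on areas of balls.  The present
argument avoids estimating such areas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A systolic inequality asserts that a surface of small area carries a
short noncontractible loop.  We write $\sys(X)$ for the length of a
shortest such loop on a closed connected Riemannian surface~$X$.  The
prototype is the following result, published by Pu~\cite{Pu}.

\begin{theorem}[Loewner]
For a Riemannian $2$-torus, one has
\begin{equation}
\label{loewner}
\sys^2\leq \frac{2}{\sqrt3}\,\area.
\end{equation}
\end{theorem}

On the Klein bottle, Bavard~\cite{Bav} found the optimal constant
$\pi/\sqrt8$.  Gromov \cite[Corollary~5.2.B]{Gr} obtained the
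constant~$\frac43$ for all aspherical surfaces, that is, those of
Euler characteristic $\chi\leq0$.  Katz and Sabourau
\cite[Theorem~1.2]{KS12} lowered it to $1.333$ for the non-orientable
surfaces $n\RP^2$, $n\geq2$, whose orientable double cover is
hyperelliptic; see also \cite{KK} for the case $n=3$.  Their proof
transplants loops from companion Klein bottles, combines the
inequalities of Loewner, Bavard and Blatter with the coarea formula,
and treats $n=3$ and $n\geq4$ by different methods.

Our purpose is to give a simple proof of their theorem, in the
following stronger form.

\begin{theorem}
\label{main}
Let $X$ be a closed connected surface with $\chi(X)\leq0$, orientable
or not.  Then for each Riemannian metric on~$X$,
\[
\sys(X)^2\leq\frac4\pi\,\area(X).
\]
\end{theorem}

Since $\chi(n\RP^2)=2-n$ and $4/\pi=1.273\ldots$, the theorem
of~\cite{KS12} follows.

\begin{corollary}
The inequality $\sys^2\leq1.333\,\area$ holds on $n\RP^2$ for all
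$n\geq2$ and all Riemannian metrics, whether or not the conformal type
is hyperelliptic.  In particular, it holds on Dyck's surface~$3\RP^2$.
\end{corollary}

The closest earlier work is that of Chodosh and Vikman
\cite[Theorems~3 and~4]{CV}.  They show that the universal cover of a
Riemannian torus contains, for each~$r$, an $r$-ball of at least the
Euclidean area.  They prove the hyperbolic analogue in higher genus,
for metrics whose total area is the hyperbolic one.  Li~\cite{Li}
combined the latter with the fact that balls of radius less than
$\frac12\sys$ embed in the surface, and deduced~\eqref{loewner} in
every positive genus; see also the note added to~\cite{KS26}.  Genus
two and genus at least~$20$ had been settled in \cite{KS06}
and~\cite{KS05}.  Applying the two theorems of~\cite{CV} to the
orientable double cover, one obtains Theorem~\ref{main} in the same
way.  Thus it is the proof that we contribute, and not the constant.

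The route through~\cite{CV} requires a lower bound for the area of a
region that depends on the unknown metric.  This is a star-shaped
region, swept out by constant curvature segments whose length in the
unknown metric is at most~$r$.  We work instead with a Dirichlet
polygon.  It depends only on the conformal class and a base point,
and it is a fundamental domain, so its area needs no estimate.  The
conformal factor then enters linearly until the last line of the
proof, and the flat, hyperbolic, orientable and non-orientable cases
are handled at once.  Beyond uniformisation, we use the side pairing
of the polygon, Fubini's theorem and convexity.  The argument does not
recover the results of~\cite{CV} on balls.

The general scheme of uniformising, averaging a family of loops and
applying the Cauchy--Schwarz inequality is due to Loewner and
Pu~\cite{Pu}.  Averaging over base points and directions is also a
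known device: see Katok~\cite{Ka}, Katz and Sabourau~\cite{KS24}, and
compare~\cite{CV}.  We claim no novelty for these ingredients.

Section~\ref{review} fixes notation.  Section~\ref{reduction} contains
the averaging argument, from which Theorem~\ref{main} is read off in
Section~\ref{improving}.  Section~\ref{other}, which is not needed for
the theorem, records the better constant that the same argument gives
when $\chi<0$.

\section{Review of uniformisation and Dirichlet polygons}
\label{review}

Let $g$ be a Riemannian metric on a closed connected surface $X$ with
$\chi(X)\leq0$.  By the uniformisation theorem,
\[
g=f^2g_0,
\]
where $f>0$ and $g_0$ has constant curvature $0$ or $-1$.  This
includes non-orientable surfaces: on the orientable double cover, the
conformal metric of constant curvature and given area is unique, and
therefore descends.  Thus $(X,g_0)=P/\Gamma$, where $P$ is the
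Euclidean or hyperbolic plane and $\Gamma$ is the group of deck
transformations.

The symbols $\sys$ and $\area$ refer to~$g$.  Distances, angles and
the measures $dx$, $dy$ refer to~$g_0$.  We put $A_0=\int_X dx$, and
note that $\area(X)=\int_X f^2\,dx$.

In polar coordinates, the area element of $P$ is $j(t)\,dt\,d\theta$,
where $j(t)=t$ or $j(t)=\sinh t$.  A disk of radius~$t$ in~$P$ has
area
\[
V(t)=2\pi\int_0^t j(u)\,du.
\]
The function $V$ is increasing and convex, and $V(t)\geq\pi t^2$.

\begin{definition}
Let $x\in X$, and choose a lift $o\in P$.  The \emph{Dirichlet
polygon} of~$x$ is
\[
D=\{p\in P\mid \dist(p,o)\leq\dist(p,\gamma o)
\text{ for all }\gamma\in\Gamma\}.
\]
\end{definition}

We recall its standard properties; see \cite[Chapter~6]{Ra}.
\begin{enumerate}
\item
$D$ is a compact convex polygon with $o$ in its interior.  The
projection $D\to X$ is onto, is injective on the interior, and sends a
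point at distance~$t$ from $o$ to a point at distance~$t$ from~$x$.
\item
Each side of $D$ has the form $s_\gamma=D\cap\gamma D$ for a unique
$\gamma\neq1$, and lies on the perpendicular bisector of $o$
and~$\gamma o$.  The isometry $\gamma^{-1}$ maps it onto the
side~$s_{\gamma^{-1}}$.
\end{enumerate}

A \emph{radius} of $D$ is a segment from $o$ to $\partial D$.  Let
$r(\theta)$ be the $g_0$-length of the radius in direction~$\theta$,
and let $\sigma_\theta\colon[0,r(\theta)]\to X$ be its projection,
parametrised by $g_0$-arclength.  Consider the symmetric function
\[
k(x,y)=\frac{1}{j(\dist(x,y))},\qquad x\neq y\in X.
\]
By property~(1), the factor $k(x,\cdot)$ cancels the Jacobian of polar
coordinates on~$D$.  Hence, for every continuous $\varphi\geq0$
on~$X$,
\begin{equation}
\label{polar}
\int_X k(x,y)\,\varphi(y)\,dy
=\int_0^{2\pi}\!\!\int_0^{r(\theta)}
\varphi(\sigma_\theta(t))\,dt\,d\theta.
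\end{equation}

\section{Reduction to the mean radius}
\label{reduction}

For the metric $g_0$ itself, the systole is at most the diameter of a
disk in~$P$ of area~$A_0$.  The next proposition extends this familiar
bound to the whole conformal class.

\begin{proposition}
\label{key}
Define $R>0$ by $V(R)=A_0$.  Then
\[
\sys(X)\leq\frac{2R}{A_0}\int_X f\,dx.
\]
\end{proposition}

The proof rests on two lemmas.  The first says that the radii of~$D$
have mean $g$-length at least $\frac12\sys(X)$, and the second that
they have mean $g_0$-length at most~$R$.

\begin{lemma}
\label{lower}
For each $x\in X$, we have $\int_X k(x,y)f(y)\,dy\geq\pi\sys(X)$.
\end{lemma}

\begin{proof}
Suppose that the radius in direction $\theta$ ends at an interior
point $p$ of a side~$s_\gamma$; this excludes only finitely many
directions.  Let $\theta^*$ be the direction of the radius ending
at~$\gamma^{-1}p$, as in Figure~\ref{fig}.  Then
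$\theta\mapsto\theta^*$ is an involution, and it preserves~$d\theta$.
Indeed, if $\rho$ is the reflection in the line containing~$s_\gamma$,
then the isometry $\gamma^{-1}\rho$ fixes~$o$ and sends each
$p\in s_\gamma$ to~$\gamma^{-1}p$.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.05]
\draw (30:1.6)--(90:1.6)--(150:1.6)--(210:1.6)--(270:1.6)--(330:1.6)--cycle;
\begin{scope}[xshift=2.771cm]
\draw[gray] (210:1.6)--(270:1.6)--(330:1.6)--(30:1.6)--(90:1.6)--(150:1.6);
\end{scope}
\draw[very thick] (-1.386,0.45)--(0,0)--(1.386,0.45);
\draw[very thick,dashed] (1.386,0.45)--(2.771,0);
\fill (0,0) circle (1.6pt) node[below] {$o$};
\fill (2.771,0) circle (1.6pt) node[below] {$\gamma o$};
\fill (1.386,0.45) circle (1.6pt);
\fill (-1.386,0.45) circle (1.6pt) node[left] {$\gamma^{-1}p$};
\node at (1.6,0.64) {$p$};
\node at (1.68,-0.45) {$s_\gamma$};
\node at (0,-1.05) {$D$};
\node at (2.771,-1.05) {$\gamma D$};
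\end{tikzpicture}
\caption{Paired radii form a noncontractible loop}
\label{fig}
\end{figure}

The arcs $\sigma_\theta$ and $\sigma_{\theta^*}$ have the same
endpoints.  The loop they form lifts to the path
$[o,p]\cup[p,\gamma o]$, so it is noncontractible.  Writing
$\ell(\theta)$ for the $g$-length of~$\sigma_\theta$, we get
$\ell(\theta)+\ell(\theta^*)\geq\sys(X)$.  By~\eqref{polar},
\[
\int_X k(x,y)f(y)\,dy=\int_0^{2\pi}\ell(\theta)\,d\theta
=\frac12\int_0^{2\pi}\bigl(\ell(\theta)+\ell(\theta^*)\bigr)\,d\theta
\geq\pi\sys(X).\qedhere
\]
\end{proof}

\begin{lemma}
\label{upper}
For each $x\in X$, we have $\int_X k(x,y)\,dy\leq2\pi R$.
\end{lemma}

\begin{proof}
By~\eqref{polar}, the integral equals $2\pi\bar r$, where $\bar r$ is
the mean of~$r(\theta)$.  Since $D$ has $g_0$-area~$A_0$, Jensen's
inequality gives
\[
V(\bar r)\leq\frac1{2\pi}\int_0^{2\pi}V(r(\theta))\,d\theta=A_0=V(R).
\]
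Hence $\bar r\leq R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Integrate the inequality of Lemma~\ref{lower} over~$x$, and exchange
the order of integration.  As $k$ is positive and symmetric,
Lemma~\ref{upper} yields
\[
\pi A_0\sys(X)\leq\int_X f(y)\left(\int_X k(y,x)\,dx\right)dy
\leq2\pi R\int_X f(y)\,dy.\qedhere
\]
\end{proof}

\section{Improving Gromov's bound}
\label{improving}

\begin{proof}[Proof of Theorem~\ref{main}]
The Cauchy--Schwarz inequality gives
$\left(\int_X f\,dx\right)^2\leq A_0\area(X)$.  By
Proposition~\ref{key},
\begin{equation}
\label{ratio}
\frac{\sys(X)^2}{\area(X)}\leq\frac{4R^2}{A_0}=\frac{4R^2}{V(R)}
\leq\frac4\pi.\qedhere
\end{equation}
\end{proof}

\section{Surfaces of negative Euler characteristic}
\label{other}

Retaining the exact value of $V(R)$ in~\eqref{ratio}, we recover the
bound that Li~\cite{Li} derived from~\cite{CV} in the orientable case.

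\begin{proposition}
If $\chi=\chi(X)<0$, then for each Riemannian metric on~$X$,
\[
\frac{\sys(X)^2}{\area(X)}\leq\frac{2\arccosh^2(1-\chi)}{\pi|\chi|}
<1.105.
\]
\end{proposition}

\begin{proof}
Here $V(R)=2\pi(\cosh R-1)$, and $A_0=2\pi|\chi|$ by the Gauss--Bonnet
formula.  Thus $\cosh R=1-\chi$, and the first inequality
is~\eqref{ratio}.  The power series of $\cosh$ shows that $R^2/V(R)$
decreases with~$R$.  The bound is therefore largest for $\chi=-1$,
where it equals $\frac2\pi\log^2(2+\sqrt3)=1.104\ldots$
\end{proof}

Together with the theorems of Loewner and Bavard for $\chi=0$, this
shows that \eqref{loewner} holds on all closed aspherical surfaces.
That statement appears as a conjecture in~\cite{KS12}, and is also a
consequence of~\cite{CV} and the same two theorems.

\end{document}
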